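\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Wal}{\mathcal{W}}

\title{Sonine formulas of type $\mathsf{B}$ and positivity of\\ Dunkl intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positivity problems in Dunkl theory. Previous work of R\"osler and Voit gives a necessary condition, and sufficient conditions in special cases, for Sonine's integral formula to extend to Bessel functions of type $\mathsf{B_n}$. We show, for all multiplicities, that it extends exactly when the shift of the parameter lies in the Wallach set. The same set governs the positivity of connection coefficients of Jacobi polynomials of type $\mathsf{BC_n}$. We also determine, for every finite reflection group, all pairs of nonnegative multiplicities for which the intertwining operator $V_{k'}V_k^{-1}$ is positive.
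\end{abstract}

\section{Introduction and overview}
A fundamental theorem of Margit R\"osler states that Dunkl's intertwining operator $V_k$ is positive for every multiplicity $k\geq0$ \cite{Ros99}. In rank one more is true: the operator $V_{k',k}=V_{k'}V_k^{-1}$ is positive whenever $k'\geq k\geq 0$, cf.\ \cite{Xu15}. On even functions this is Sonine's formula, which writes a Bessel function as an average of Bessel functions of smaller index. Its polynomial counterpart is the positivity of the connection coefficients between Jacobi polynomials that differ in one parameter, cf.\ \cite[Lecture 7]{Ask75}.

It was long conjectured that $V_{k',k}$ is positive for all root systems and all $k'\geq k\geq0$. R\"osler and Voit disproved this \cite{RV21a}. They consider type $\mathsf{B_n}$ with $k=(k_1,\theta)$ and $k'=(k_1+h,\theta)$, where $\theta>0$ is the multiplicity of the roots $\pm\epsilon_i\pm\epsilon_j$. They show that a Sonine formula for the Bessel functions can exist only if $h>(n-1)\theta$ or $h\in\{0,\theta,\dots,(n-1)\theta\}-\Z_{\geq0}$. In \cite{RV21b} they prove such a formula for $h\in\theta\Z_{\geq0}$, and for $h>(n-1)\theta$ in the matrix cases $\theta\in\{\frac12,1,2\}$. As far as we know, these are the strongest results available. They leave two questions open. For which $h$ does Sonine's formula, or its polynomial counterpart, hold when $\theta$ is arbitrary? And for which $k,k'$ is $V_{k',k}$ itself positive?

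We answer both questions. By Theorem \ref{thm:main}, Sonine's formula holds if and only if $h$ lies in the \textit{Wallach set}
\[
\Wal=\{0,\theta,\dots,(n-1)\theta\}\cup\big((n-1)\theta,\infty\big).
\]
The same condition is equivalent to the nonnegativity of all connection coefficients of the corresponding Heckman--Opdam Jacobi polynomials. Without Weyl group invariance the answer is very different. By Theorem \ref{thm:main2}, which covers all finite reflection groups, $V_{k',k}$ is positive only when it is a tensor product of identity operators, operators $V_{k'}$, and operators of rank one. In particular, for $n\geq2$ no Sonine formula with $h\neq0$ extends to the Dunkl kernel.

The method behind Theorem \ref{thm:main} shares an ingredient with Meereboer's identification of quantum $\chi$-spherical functions with Macdonald--Koornwinder polynomials \cite{Mee25}; see \cite[Part I, Ch.\ 5]{HS94} for the classical case and \cite{Sch26} for an extension. There, division by a single fundamental spherical function shifts a parameter, and this function is a product of smaller fundamental functions with shifted base-points. We use the fundamental function $\prod_i(1-x_i)^{-h}$ with a real exponent. Its factorization, written in a basis of eigenfunctions, is a recursion for the connection coefficients with a free parameter, which we call the base-point by analogy. The new step is to let the base-point depend on the coefficient under consideration. For the right choice all weights in the recursion are nonnegative and one row of the skew diagram disappears. Theorem \ref{thm:main2} has an independent proof, by a reduction to rank two.

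We outline the contents. Section \ref{sec:jack} fixes notation for Jack polynomials. Section \ref{sec:OP} introduces the Jacobi polynomials and Bessel functions, and expresses the connection coefficients through interpolation polynomials.

Section \ref{sec:const} derives the recursion from the fundamental function. Section \ref{sec:sign} determines the signs, first for $h=\theta$ and then in general. Section \ref{sec:main} combines these results and identifies the admissible shifts with $\Wal$.

Section \ref{sec:dunkl} classifies the positive intertwining operators. Section \ref{sec:apl} gives applications to Jack positivity, to Bateman's integral and to products of $\beta$-ensembles.

\section{Jack polynomials and triangular matrices}\label{sec:jack}
Fix $n\geq1$ and $\theta>0$, and set $\tau=(n-1)\theta$. Partitions have at most $n$ parts, unless stated otherwise. The transpose of $\lambda$ is $\lambda^t$. The box in row $i$ and column $j$ has \textit{content} $c(\square)=j-1-\theta(i-1)$. Set
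\[
[u]_\lambda=\prod_{\square\in\lambda}\big(u+c(\square)\big),\qquad \omega_s(\lambda)=\sum_{\square\in\lambda}\big(s+2c(\square)\big).
\]
Every box has $c(\square)\geq-\tau$. Hence $[u]_\lambda>0$ for $u>\tau$, and $\omega_s$ increases strictly with inclusion for $s>2\tau$.

\subsection{Jack polynomials}
Let $P_\lambda(x_1,\dots,x_n)$ be the monic Jack polynomial with parameter $1/\theta$, and let $e_j$ be the elementary symmetric polynomials. We use the following facts from \cite[VI.10]{Mac95}.
\begin{enumerate}[(J1)]
\item $P_{(1^j)}=e_j$, and $\Omega_sP_\lambda=\omega_s(\lambda)P_\lambda$ for the operator
\[
\Omega_s=\sum_i x_i^2\partial_i^2+2\theta\sum_{i\neq j}\frac{x_i^2}{x_i-x_j}\partial_i+(s-2\tau)\sum_i x_i\partial_i .
\]
\item $e_1P_\nu=\sum_\kappa e_1(\kappa,\nu)P_\kappa$, where $\kappa$ is obtained from $\nu$ by adding a box. The coefficients $e_1(\kappa,\nu)$ are positive and do not depend on $n$. Any symmetric multiple of $P_\nu$ involves only $P_\lambda$ with $\lambda\supset\nu$.
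\item $\prod_{i,j}(1-x_iy_j)^{-\theta}=\sum_\lambda g_\lambda P_\lambda(x)P_\lambda(y)$ with $g_\lambda>0$.
\item The ring of symmetric functions has an automorphism that maps each $P_\lambda$ to a positive multiple of the Jack function of $\lambda^t$ with $\theta$ replaced by $1/\theta$.
\end{enumerate}

\subsection{Triangular matrices}
\begin{notation}
We identify an operator $X$ on symmetric formal power series with its matrix, $XP_\nu=\sum_\lambda X(\lambda,\nu)P_\lambda$. A power series is identified with the operator of multiplication by it. We call $X$ \textit{triangular} if $X(\lambda,\nu)=0$ unless $\nu\subset\lambda$. We write $N_u$ for the diagonal matrix with entries $[u]_\lambda$, and set
\[
\partial=\sum_i\partial_i,\qquad L_u=\sum_i x_i^2\partial_i+ue_1 .
\]
Parameters other than $\theta$ are indeterminates until real values are assigned to them.
\end{notation}
If $X$ adds one box, then $N_uXN_u^{-1}=\frac12[\Omega_{2u},X]$. If $X$ removes one box, then $N_u^{-1}XN_u=\frac12[X,\Omega_{2u}]$. Indeed, in each case both sides multiply a matrix entry by $u+c(\square)$. Computing the commutators gives
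\begin{align}
N_ue_1N_u^{-1}&=L_u,\label{eq:L}\\
N_vL_uN_v^{-1}&=\sum_i x_i^3\partial_i^2+2\theta\sum_{i\neq j}\frac{x_i^3}{x_i-x_j}\partial_i+(u+v+1-2\tau)L_0+uv\,e_1.\label{eq:G}
\end{align}
On the kernel in (J3), the operator $\partial$ in $x$ acts as the operator $L_{n\theta}$ in $y$. Together with \eqref{eq:L} this shows that $\partial$ removes one box, with
\begin{equation}\label{eq:d}
\partial P_\kappa=\sum_\nu e_1(\kappa,\nu)\frac{g_\nu[n\theta]_\kappa}{g_\kappa[n\theta]_\nu}P_\nu .
\end{equation}
A third commutator now gives
\begin{equation}\label{eq:low}
N_a^{-1}\partial N_a=\sum_i x_i\partial_i^2+2\theta\sum_{i\neq j}\frac{x_i}{x_i-x_j}\partial_i+(a-\tau)\partial .
\end{equation}

\begin{lem}\label{lem:unique}
Let $H$ be triangular, with the same diagonal as $\Omega_s$. If $X$ is triangular and $\Omega_sX=XH$, then each row of $X$ is determined by its diagonal entry.
\end{lem}
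\begin{proof}
For $\nu\subsetneq\lambda$ we have $\omega_s(\lambda)\neq\omega_s(\nu)$ and
\[
\big(\omega_s(\lambda)-\omega_s(\nu)\big)X(\lambda,\nu)=\sum_{\nu\subsetneq\kappa\subset\lambda}X(\lambda,\kappa)H(\kappa,\nu).\qedhere
\]
\end{proof}

\section{Orthogonal polynomials and Bessel functions}\label{sec:OP}
\subsection{Interpolation polynomials}
Define $\rho(s)$ by $\rho_i(s)=\frac{s-1}2-\theta(i-1)$, so that $\omega_s(\lambda)=|\lambda+\rho(s)|^2-|\rho(s)|^2$. We write $z^2=(z_1^2,\dots,z_n^2)$, and call a polynomial in $z$ \textit{even} if it is a symmetric polynomial in $z^2$.

\begin{thm}[{\cite{Oko98}, \cite{OO06}, \cite{Koo15}}]\label{thm:okounkov}
For each $\nu$ there is an even polynomial $I_\nu(z;s)$, depending polynomially on $s$, with top homogeneous part $P_\nu(z^2)$, such that the matrix
\[
\I_s(\lambda,\nu)=I_\nu(\lambda+\rho(s);s)
\]
is triangular and its diagonal entries are nonzero polynomials in $s$.
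\end{thm}
The $I_\nu$ with $|\nu|\leq d$ form a basis of the even polynomials of degree at most $2d$. By triangularity we obtain:
\begin{enumerate}[label=(U)]
\item An even polynomial of degree at most $2d$ that vanishes at $\lambda+\rho(s)$ for all $|\lambda|\leq d$ is zero.
\end{enumerate}

\begin{lem}\label{lem:rec}
The matrix $\I_s$ is the unique triangular matrix with
\begin{equation}\label{eq:rec}
\Omega_s\I_s=\I_s(\Omega_s+e_1),\qquad \I_s(\lambda,\emptyset)=1 .
\end{equation}
Its entries do not depend on $n$. For real $s>2\tau$ its diagonal entries are positive.
\end{lem}
\begin{proof}
The even polynomial $(|z|^2-|\nu+\rho(s)|^2)I_\nu-\sum_\kappa e_1(\kappa,\nu)I_\kappa$ has degree at most $2|\nu|$ and vanishes at $\lambda+\rho(s)$ for $|\lambda|\leq|\nu|$. It is zero by (U). Together with $I_\emptyset=1$ this gives \eqref{eq:rec}. Iterating the recursion of Lemma \ref{lem:unique} yields
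\begin{equation}\label{eq:chain}
\I_s(\lambda,\nu)=\I_s(\lambda,\lambda)\sum_{\nu=\kappa_0\subset\dots\subset\kappa_j=\lambda}\ \prod_{i=0}^{j-1}\frac{e_1(\kappa_{i+1},\kappa_i)}{\omega_s(\lambda)-\omega_s(\kappa_i)},
\end{equation}
where each step adds one box. The case $\nu=\emptyset$ determines $\I_s(\lambda,\lambda)$, and the remaining assertions follow.
\end{proof}

\begin{defi}[Connection matrix]
Set
\[
K_{s',s}(\lambda,\mu)=(-1)^{|\lambda|-|\mu|}\,\big(\I_{s'}\I_s^{-1}\big)(\lambda,\mu).
\]
\end{defi}
This matrix is triangular and satisfies $K_{s'',s'}K_{s',s}=K_{s'',s}$. By Lemma \ref{lem:rec} its entries are rational functions that are regular for $s,s'>2\tau$, and its diagonal is positive there.

\subsection{Jacobi polynomials}
Let $a,b>\tau$ and $s=a+b$. The Jacobi polynomials $R^{a,b}_\lambda$ of type $\mathsf{BC_n}$ are the symmetric orthogonal polynomials on $[0,1]^n$ for the weight
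\[
\prod_i x_i^{a-\tau-1}(1-x_i)^{b-\tau-1}\prod_{i<j}|x_i-x_j|^{2\theta},
\]
normalized by $R^{a,b}_\lambda(0)=1$. The Heckman--Opdam multiplicities of the short, middle and long roots are $a-b$, $\theta$ and $b-\tau-\frac12$. Up to a scalar, $R^{a,b}_\lambda$ is the unique eigenfunction of $\Omega_s-N_a^{-1}\partial N_a$ with eigenvalue $\omega_s(\lambda)$ in the span of the $P_\nu$ with $\nu\subset\lambda$, cf.\ \cite{BO93}, \cite{OO06}. By \eqref{eq:d} and \eqref{eq:rec} this eigenfunction is
\begin{equation}\label{eq:binom}
R^{a,b}_\lambda(x)=\sum_{\nu\subset\lambda}(-1)^{|\nu|}\,\I_s(\lambda,\nu)\frac{g_\nu P_\nu(x)}{[a]_\nu[n\theta]_\nu},
\end{equation}
which is the binomial formula of \cite{OO06}.

\begin{defi}[Connection coefficients]\label{def:C}
For $a+h>\tau$ define the matrix $C$ by
\[
R^{a+h,b}_\lambda=\sum_\mu C(\lambda,\mu)R^{a,b}_\mu .
\]
\end{defi}
Comparing coefficients in \eqref{eq:binom}, this is equivalent to
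\begin{equation}\label{eq:Cmat}
\I_{s+h}N_{a+h}^{-1}=C\,\I_sN_a^{-1}.
\end{equation}

\begin{lem}\label{lem:CK}
We have
\[
C(\lambda,\mu)=\frac{[b]_\lambda[a]_\mu}{[a+h]_\lambda[b]_\mu}\,K_{s+h,s}(\lambda,\mu).
\]
In particular, $C(\lambda,\mu)$ and $K_{s+h,s}(\lambda,\mu)$ have the same sign.
\end{lem}
\begin{proof}
By (J1) and \eqref{eq:low}, the substitution $x_i\mapsto1-x_i$ turns $\Omega_s-N_a^{-1}\partial N_a$ into $\Omega_s-N_b^{-1}\partial N_b$. It maps $P_\nu$ to $(-1)^{|\nu|}e^{-\partial}P_\nu$, so it preserves the span of the $P_\nu$ with $\nu\subset\lambda$. Comparing coefficients of $P_\lambda$ gives
\[
R^{a,b}_\lambda(1-x)=(-1)^{|\lambda|}\frac{[b]_\lambda}{[a]_\lambda}R^{b,a}_\lambda(x).
\]
By \eqref{eq:binom} we also have $R^{b,a+h}_\lambda=\sum_\mu(\I_{s+h}\I_s^{-1})(\lambda,\mu)R^{b,a}_\mu$. The two identities give the result.
\end{proof}

\subsection{Bessel functions}
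For $a>\tau$ set
\begin{equation}\label{eq:bessel}
J_a(x,y)=\sum_\nu\frac{g_\nu\,P_\nu(x^2)P_\nu(y^2)}{4^{|\nu|}[a]_\nu[n\theta]_\nu}.
\end{equation}
The series converges locally uniformly on $\C^n\times\C^n$. For $a=k_1+\tau+\frac12$ it is the Bessel function of type $\mathsf{B_n}$ with multiplicity $(k_1,\theta)$, cf.\ \cite[\S4]{Ros07}.

\begin{defi}[Sonine formula]
A \textit{Sonine formula} at $x\in\R^n$ is an identity
\[
J_{a+h}(x,y)=\int_{\R^n}J_a(\xi,y)\,dm_x(\xi)\qquad\text{for all }y\in\C^n,
\]
with a compactly supported probability measure $m_x$.
\end{defi}
By \eqref{eq:bessel} this identity is equivalent to
\begin{equation}\label{eq:moments}
\int P_\nu(\xi^2)\,dm_x(\xi)=\frac{[a]_\nu}{[a+h]_\nu}P_\nu(x^2)\qquad\text{for all }\nu.
\end{equation}

\section{Constructing a recursion}\label{sec:const}
In this section we express $K_{s+h,s}$ through $K_{s+h,s+\theta}$ and $K_{s+\theta,s}$ by a formula that contains a free parameter.

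\subsection{Division by the fundamental function}
\begin{defi}[Fundamental function]
Set $F_h=\prod_i(1-x_i)^{-h}$. As a matrix, $F_h$ is triangular with diagonal entries $1$.
\end{defi}
\begin{rem}
On a compact Hermitian symmetric space the spherical functions of type $\chi_l$ are $F_{-|l|/2}R^{a,b+|l|}_\lambda$, cf.\ \cite[Part I, Thm 5.2.2]{HS94}. Thus $F_{-|l|/2}$ is the $q=1$ case of the fundamental spherical function of \cite{Mee25}.
\end{rem}
Consider the hypergeometric operator $H_{s;u,v}=N_uN_v(\Omega_s-e_1)N_v^{-1}N_u^{-1}$. By \eqref{eq:L} and \eqref{eq:G},
\begin{multline*}
H_{s;u,v}=\sum_i x_i^2(1-x_i)\partial_i^2+2\theta\sum_{i\neq j}\frac{x_i^2(1-x_i)}{x_i-x_j}\partial_i\\
+(s-2\tau)\sum_i x_i\partial_i-(u+v+1-2\tau)L_0-uv\,e_1 .
\end{multline*}
Division by $F_h$ shifts its parameters. This is Euler's transformation, cf.\ \cite{Yan92}.

\begin{lem}\label{lem:euler}
If $h=u+v-s$, then $F_h^{-1}H_{s;u,v}F_h=H_{s;u-h,v-h}$.
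\end{lem}
\begin{proof}
Write $H=H_{s;u,v}$. We have $\partial_iF_h=hF_h/(1-x_i)$ and $\sum_{i\neq j}x_i^2/(x_i-x_j)=(n-1)e_1$. Hence
\begin{align*}
\frac{H(F_h)}{F_h}-H(1)&=h(h+1)\sum_i\frac{x_i^2}{1-x_i}+2\tau h\,e_1\\
&\quad+h\sum_i\frac{(s-2\tau)x_i-(s+h+1-2\tau)x_i^2}{1-x_i}=hs\,e_1 .
\end{align*}
The Leibniz rule gives $F_h^{-1}HF_h=H+2hL_0+hs\,e_1$. This equals $H_{s;u-h,v-h}$, because $(u-h)(v-h)=uv-hs$.
\end{proof}

\subsection{The construction}
\begin{notation}
Set $Z_s(\lambda,\nu)=(-1)^{|\lambda|-|\nu|}\I_s(\lambda,\nu)$, so that
\[
\Omega_sZ_s=Z_s(\Omega_s-e_1)\qquad\text{and}\qquad K_{s',s}=Z_{s'}Z_s^{-1}.
\]
Fix a further parameter $\delta$, and set
\[
M_r=N_rN_{r+\delta},\qquad \Phi_{r,r'}=M_r^{-1}F_{r-r'}M_{r'} .
\]
\end{notation}
We view $\Phi_{r,r'}$ as the fundamental function that moves the base-point $r'$ to $r$. The factorization $F_hF_{h'}=F_{h+h'}$ becomes
\begin{equation}\label{eq:cocycle}
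\Phi_{r_1,r_2}\Phi_{r_2,r_3}=\Phi_{r_1,r_3}.
\end{equation}

\begin{lem}\label{lem:diag}
If $s=r+r'+\delta$, then $\Phi_{r,r'}=Z_s^{-1}M_r^{-1}M_{r'}Z_s$.
\end{lem}
\begin{proof}
The matrix $X_r=M_rZ_sM_r^{-1}$ satisfies $\Omega_sX_r=X_rH_{s;r,r+\delta}$. Apply Lemma \ref{lem:euler} with $u=r$, $v=r+\delta$ and $h=r-r'$. It shows that $X_rF_{r-r'}$ satisfies the same equation as $X_{r'}$. Both matrices are triangular and have the diagonal of $Z_s$. By Lemma \ref{lem:unique} they are equal, which is the claim.
\end{proof}

\begin{prop}\label{prop:recursion}
For $\mu\subset\lambda$ the following identity of rational functions in $s,h,z$ holds:
\begin{equation}\label{eq:star}
K_{s+h,s}(\lambda,\mu)=\sum_{\mu\subset\nu\subset\lambda}K_{s+h,s+\theta}(\lambda,\nu)\,K_{s+\theta,s}(\nu,\mu)\prod_{\square\in\lambda/\nu}A(\square)\prod_{\square\in\nu/\mu}B(\square).
\end{equation}
Here, with $c=c(\square)$,
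\[
A(\square)=\frac{(z-c)(s+z+c+h+\theta)}{(z-c+\theta)(s+z+c+h)},\qquad
B(\square)=\frac{(z-c+h)(s+z+c+\theta)}{(z-c+\theta)(s+z+c+h)}.
\]
\end{prop}
\begin{proof}
Take $(r_1,r_2,r_3)=(-z,-z-\theta,-z-h)$ and $\delta=s+2z+h+\theta$. Then
\[
r_1+r_2+\delta=s+h,\qquad r_2+r_3+\delta=s,\qquad r_1+r_3+\delta=s+\theta.
\]
Insert Lemma \ref{lem:diag} in \eqref{eq:cocycle}, and multiply by $Z_{s+h}$ on the left and by $Z_s^{-1}$ on the right. This gives
\[
M_{r_1}^{-1}M_{r_2}\,K_{s+h,s}\,M_{r_2}^{-1}M_{r_3}=K_{s+h,s+\theta}\,M_{r_1}^{-1}M_{r_3}\,K_{s+\theta,s}.
\]
Solve for $K_{s+h,s}$ and take the entry $(\lambda,\mu)$. A box of content $c$ contributes the factor $p_i=(c+r_i)(c+r_i+\delta)$ to $M_{r_i}$. So the boxes of $\lambda/\nu$ receive the weight $p_1/p_2=A$, and the boxes of $\nu/\mu$ the weight $p_3/p_2=B$.
\end{proof}

\begin{rem}
The identity \eqref{eq:star} is a $q=1$ form of the $\mathsf{BC_n}$ Jackson summation of Rains \cite{Rai06} and of Coskun and Gustafson \cite{CG06}. We claim no novelty for the identity itself. Specializations that truncate such sums are also familiar from the branching rules in those papers.
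\end{rem}

\section{Signs of the connection matrix}\label{sec:sign}
We first treat the shift $h=\theta$, for which the entries of $K$ are explicit products. Proposition \ref{prop:recursion} then reduces the general shift to this one.

\subsection{The case $h=\theta$}
Transposition of partitions exchanges the shifts $\theta$ and $-1$, so we begin with the shift $-1$. The operator in the next proof is a limit of a difference operator of Rains \cite[\S3]{Rai05}.

\begin{lem}\label{lem:onestep}
Let $r=\rho_n(s-1)$. For $\varepsilon\in\{\pm1\}^n$ set
\[
w_\varepsilon(z)=\prod_i\frac12\Big(1+\frac{r}{\varepsilon_iz_i}\Big)\prod_{i<j}\Big(1+\frac{\theta}{\varepsilon_iz_i+\varepsilon_jz_j}\Big).
\]
If $\mu_i=\lambda_i-\frac12(1-\varepsilon_i)$ for all $i$, then $(\I_{s-1}\I_s^{-1})(\lambda,\mu)=w_\varepsilon(\lambda+\rho(s-1))$. All other entries of $\I_{s-1}\I_s^{-1}$ vanish.
\end{lem}
\begin{proof}
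Put $f(z)=\sum_\varepsilon w_\varepsilon(z)I_\nu(z+\varepsilon/2;s)$. This function is invariant under permutations and sign changes, and has at most simple poles along the reflecting hyperplanes. So it is an even polynomial. Since $w_\varepsilon\to2^{-n}$ along generic rays, its top homogeneous part is $P_\nu(z^2)$.

At $z=\lambda+\rho(s-1)$ we have $z+\varepsilon/2=\mu+\rho(s)$, with $\mu$ as in the statement. Suppose that $\mu$ is not a partition. Then either $\lambda_i=\lambda_{i+1}$ and $(\varepsilon_i,\varepsilon_{i+1})=(-1,1)$ for some $i$, or $\lambda_n=0$ and $\varepsilon_n=-1$. In the first case $z_i-z_{i+1}=\theta$, and in the second case $z_n=r$. In both cases $w_\varepsilon(z)=0$.

Hence $f$ vanishes at $\lambda+\rho(s-1)$ whenever $|\lambda|<|\nu|$, and (U) gives $f=I_\nu(\,\cdot\,;s-1)$. Evaluating at all points $\lambda+\rho(s-1)$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:dual}
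Let a tilde indicate that $\theta$ is replaced by $1/\theta$. Then
\[
\big(\I_{s'}\I_s^{-1}\big)(\lambda,\mu)=\big(\widetilde\I_{-s'/\theta}\,\widetilde\I_{-s/\theta}^{\,-1}\big)(\lambda^t,\mu^t),
\]
where the right-hand side is taken in any sufficiently large number of variables.
\end{lem}
\begin{proof}
We have $\omega_s(\lambda)=-\theta\,\widetilde\omega_{-s/\theta}(\lambda^t)$. By (J4) there are constants $\sigma_\nu>0$ with $e_1(\kappa,\nu)=\widetilde e_1(\kappa^t,\nu^t)\sigma_\kappa/\sigma_\nu$. It follows that the matrix with entries $(-\theta)^{|\nu|}\sigma_\nu^{-1}\,\widetilde\I_{-s/\theta}(\lambda^t,\nu^t)$, where we take $\sigma_\emptyset=1$, satisfies \eqref{eq:rec}. By Lemma \ref{lem:rec} it equals $\I_s$. The factors $(-\theta)^{|\nu|}\sigma_\nu^{-1}$ do not depend on $s$, so they cancel in $\I_{s'}\I_s^{-1}$.
\end{proof}

\begin{prop}\label{prop:theta}
For real $s>2\tau$ all entries of $K_{s+\theta,s}$ are nonnegative.
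\end{prop}
\begin{proof}
Fix $\mu\subset\lambda$ and an integer $m>\lambda_1$. By Lemma \ref{lem:dual}, the entry $(\I_{s+\theta}\I_s^{-1})(\lambda,\mu)$ is given by Lemma \ref{lem:onestep} with $(n,\theta,s)$ replaced by $(m,1/\theta,-s/\theta)$. So it is zero, or it equals $\widetilde w_\varepsilon(z)$ with
\[
z_i=\lambda^t_i-1-\frac{s}{2\theta}-\frac{i-1}\theta,\qquad r=-1-\frac s{2\theta}-\frac{m-1}\theta,
\]
where $\varepsilon$ has exactly $|\lambda|-|\mu|$ entries $-1$.

Since $\lambda^t_1\leq n$ and $s>2(n-1)\theta$, we have $r\leq z_i\leq z_1<0$. Thus $r/z_i\geq1$, and $\varepsilon_i\big(1+r/(\varepsilon_iz_i)\big)\geq0$. For $i<j$ we have $|z_i+z_j|\geq z_i-z_j\geq1/\theta$, so the factors indexed by pairs are nonnegative. Hence $(-1)^{|\lambda|-|\mu|}\widetilde w_\varepsilon(z)\geq0$.
\end{proof}

\subsection{A reduction to the case $h=\theta$}
\begin{thm}\label{thm:sign}
Let $s>2\tau$ and $\mu\subsetneq\lambda$. Suppose that $\lambda/\mu$ has boxes in exactly $d$ rows. Then $K_{s+h,s}(\lambda,\mu)\geq0$ for all $h>(d-1)\theta$.
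\end{thm}
\begin{proof}
We use induction on $d$, for all $s>2\tau$ at once. Let $\square_0$ be the last box in the top nonempty row of $\lambda/\mu$. In Proposition \ref{prop:recursion} choose
\[
z=c(\square_0).
\]
Every box of $\lambda/\mu$ lies weakly below and weakly to the left of $\square_0$. So its content $c$ satisfies $z-c\geq0$. Moreover $s+z+c\geq s-2\tau>0$ and $h>0$. Therefore all denominators in $A$ and $B$ are positive, and $A(\square),B(\square)\geq0$ on $\lambda/\mu$. The matrices in \eqref{eq:star} are regular as well, because $s$, $s+\theta$ and $s+h$ exceed $2\tau$.

Since $A(\square_0)=0$, only partitions $\nu$ that contain $\square_0$ contribute. For these, $\lambda/\nu$ has boxes in at most $d-1$ rows. If $\nu=\lambda$, then $K_{s+h,s+\theta}(\lambda,\nu)$ is a diagonal entry and is positive. Otherwise $d\geq2$ and $h-\theta>(d-2)\theta$, and $K_{s+h,s+\theta}(\lambda,\nu)\geq0$ by the induction hypothesis at $s+\theta$. Finally, $K_{s+\theta,s}(\nu,\mu)\geq0$ by Proposition \ref{prop:theta}. So every term of \eqref{eq:star} is nonnegative.
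\end{proof}

\begin{ex}
Let $\lambda=(1,1)$ and $\mu=\emptyset$. Then $z=0$, only $\nu=(1)$ contributes, and $K_{s+h,s}(\lambda,\mu)=\frac{h(h-\theta)}{s(s-\theta)}$. This is negative for $0<h<\theta$.
\end{ex}

\section{Identification with the Wallach set}\label{sec:main}
Recall the connection coefficients $C(\lambda,\mu)$ from Definition \ref{def:C}, and recall that $\Wal=\{0,\theta,\dots,(n-1)\theta\}\cup(\tau,\infty)$.

\begin{thm}\label{thm:main}
Let $\theta>0$ and let $a$, $b$, $a+h$ be real numbers greater than $(n-1)\theta$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $h\in\Wal$.
\item $C(\lambda,\mu)\geq0$ for all $\lambda,\mu$.
\item A Sonine formula for $J_{a+h}$ in terms of $J_a$ exists at every $x\in\R^n$.
\item Such a formula exists at $x=(1,\dots,1)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). By Lemma \ref{lem:CK} it suffices to consider $K_{s+h,s}$ with $s=a+b>2\tau$. If $h=j\theta$ with $j\in\Z_{\geq0}$, this is a product of $j$ matrices as in Proposition \ref{prop:theta}. If $h>\tau$, then Theorem \ref{thm:sign} applies, since $d\leq n$.

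(ii)$\Rightarrow$(iii). By symmetry we may assume $x_1\geq\dots\geq x_n\geq0$. For $N\geq1$ let $\lambda^N_i=\lfloor Nx_i\rfloor$, and let $m^N$ be the measure with mass $C(\lambda^N,\mu)$ at $\mu/N$. It is positive and supported in $\prod_i[0,x_i]$. By \eqref{eq:Cmat},
\[
\int I_\nu\big(N\xi+\rho(s);s\big)\,dm^N(\xi)=\frac{[a]_\nu}{[a+h]_\nu}\,I_\nu\big(\lambda^N+\rho(s+h);s+h\big).
\]
The case $\nu=\emptyset$ shows that $m^N$ is a probability measure. Let $m_x$ be a weak limit of a subsequence. Divide the identity by $N^{2|\nu|}$ and let $N\to\infty$. Since $I_\nu$ has top part $P_\nu(z^2)$, we obtain \eqref{eq:moments}.

(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). Let $\eta=\xi^2$ be distributed according to $m_x$, where $x=(1,\dots,1)$. Taking $y=(t,0,\dots,0)$ in (J3) shows that $P_{(j)}(\eta)\geq\max_i\eta_i^j$, and that $P_{(j)}(1,\dots,1)$ grows polynomially in $j$. So by \eqref{eq:moments} the moments of $\max_i\eta_i$ grow at most polynomially. Hence $\eta\in[0,1]^n$ almost surely. Now use
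\[
e_j(1-\eta)=\sum_{i=0}^j(-1)^i\binom{n-i}{j-i}e_i(\eta),
\]
together with \eqref{eq:moments} for $\nu=(1^i)$ and the Chu--Vandermonde sum. For $1\leq j\leq n$ we find
\[
0\leq\int e_j(1-\eta)\,dm_x=\binom nj\sum_{i=0}^j(-1)^i\binom ji\frac{[a]_{(1^i)}}{[a+h]_{(1^i)}}=\binom nj\prod_{i=0}^{j-1}\frac{h-i\theta}{a+h-i\theta}.
\]
The denominators are positive. The case $j=1$ excludes $h<0$. For $2\leq j\leq n$, the case $j$ excludes $(j-2)\theta<h<(j-1)\theta$. Thus $h\in\Wal$.
\end{proof}

\begin{rem}
Testing against elementary symmetric polynomials is Shanbhag's device for Gindikin's theorem \cite{Sha88}. The limit from Jacobi polynomials to Bessel functions is used in \cite{RV21a} to transfer necessary conditions. Theorem \ref{thm:main} keeps $\theta$ fixed. We do not treat Sonine formulas for Bessel functions in which $\theta$ changes.
\end{rem}

\section{Positivity of intertwining operators}\label{sec:dunkl}
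Let $\mathcal R\subset\R^n$ be a reduced root system, not necessarily crystallographic, with $\langle\alpha,\alpha\rangle=2$ for all roots. Let $W$ be its reflection group, $\mathcal R^+$ a positive system, and $\mathcal C$ the open positive chamber. For a $W$-invariant function $k:\mathcal R\to[0,\infty)$ set $\gamma=\sum_{\alpha\in\mathcal R^+}k_\alpha$. The Dunkl operators are
\[
T_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in\mathcal R^+}k_\alpha\langle\alpha,\xi\rangle\frac{f(x)-f(s_\alpha x)}{\langle\alpha,x\rangle}.
\]
There is a unique degree-preserving linear automorphism $V_k$ of $\R[x_1,\dots,x_n]$ with $V_k1=1$ and $T_\xi V_k=V_k\partial_\xi$ \cite{Dun91}. By \cite{Ros99}, the functional $p\mapsto V_kp(x)$ is integration against a probability measure on the convex hull of $Wx$.

The Dunkl kernel is $E_k(\cdot,z)=\sum_dV_k(\langle\cdot,z\rangle^d)/d!$. It satisfies $T_\xi E_k(\cdot,z)=\langle\xi,z\rangle E_k(\cdot,z)$ and $E_k(wx,wz)=E_k(x,z)$. For real $x,z$ we have
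\begin{equation}\label{eq:upper}
0<E_k(x,z)\leq\max_{w\in W}e^{\langle wx,z\rangle}.
\end{equation}

\begin{defi}
The operator $V_{k',k}=V_{k'}V_k^{-1}$ is \textit{positive} if it preserves the cone of polynomials that are nonnegative on $\R^n$.
\end{defi}

\subsection{The Dunkl kernel along rays}
The eigenvalue equation in the direction $\xi=y$ reads
\begin{equation}\label{eq:ode}
\frac{d}{dt}E_k(y,tz)=\langle y,z\rangle E_k(y,tz)-\frac1t\sum_{\alpha\in\mathcal R^+}k_\alpha\big(E_k(y,tz)-E_k(s_\alpha y,tz)\big).
\end{equation}
This system was used for leading asymptotics in \cite{RdJ02}. It shows that $t^\gamma e^{-t\langle y,z\rangle}E_k(y,tz)$ is nondecreasing in $t$. So for real $y,z$ and $t\geq1$,
\begin{equation}\label{eq:lower}
E_k(y,tz)\geq t^{-\gamma}e^{(t-1)\langle y,z\rangle}E_k(y,z).
\end{equation}

\begin{notation}
Fix $z\in\mathcal C$. For $y\in\mathcal C$ and $w\in W$ set
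\[
r^k_w(t,y)=\frac{E_k(wy,tz)}{E_k(y,tz)},\qquad D_w(y)=\langle y-wy,z\rangle .
\]
Then $D_w>0$ for $w\neq1$. We abbreviate $D_\alpha=D_{s_\alpha}=\langle\alpha,y\rangle\langle\alpha,z\rangle$. Sums over $s_\alpha s_\beta=w$ run over ordered pairs of positive roots.
\end{notation}

\begin{lem}\label{lem:asym}
As $t\to\infty$, locally uniformly in $y\in\mathcal C$, we have
\[
r^k_{s_\alpha}=\frac{k_\alpha}{tD_\alpha}+O(t^{-2}),\qquad r^k_w=\frac1{t^2D_w}\sum_{s_\alpha s_\beta=w}\frac{k_\alpha k_\beta}{D_\beta}+O(t^{-3}),
\]
where $w$ is neither the identity nor a reflection.
\end{lem}
\begin{proof}
Write $r_w=r^k_w$. By \eqref{eq:ode}, for every $w\in W$,
\begin{equation}\label{eq:ratio}
\frac{dr_w}{dt}=-D_wr_w+\frac1t\sum_{\alpha\in\mathcal R^+}k_\alpha\big(r_{s_\alpha w}-r_wr_{s_\alpha}\big).
\end{equation}
Let $S=\sum_{w\neq1}r_w$ and $D=\min_{w\neq1}D_w$. All $r_w$ are positive, so $S'\leq-DS+\gamma(S+1)/t$. For $t\geq 1+2\gamma/D$ this gives $S'\leq-DS/2+\gamma/t$. Hence $S=O(t^{-1})$.

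By variation of constants, $f'=-D_wf+ct^{-j}+O(t^{-j-1})$ implies $f=ct^{-j}/D_w+O(t^{-j-1})$. Apply this to \eqref{eq:ratio} with $j=1$. We get the first formula, and $r_w=O(t^{-2})$ for all other $w\neq1$. A second application, with $j=2$, gives the second formula. All constants are locally uniform in $y$, because $E_k$ is continuous and positive.
\end{proof}

\begin{lem}\label{lem:measure}
If $V_{k',k}$ is positive, then for each $x\in\R^n$ there is a probability measure $\mu_x$ on the convex hull of $Wx$ with
\[
E_{k'}(x,\zeta)=\int E_k(y,\zeta)\,d\mu_x(y)\qquad\text{for all }\zeta\in\R^n.
\]
\end{lem}
\begin{proof}
By Haviland's theorem \cite{Hav36}, a linear functional that is nonnegative on nonnegative polynomials is integration against a positive measure. So $V_{k',k}p(x)=\int p\,d\mu_x$ for a probability measure $\mu_x$.

Let $\|\cdot\|$ be the supremum norm on the unit ball, let $|\xi|\leq1$, and let $p$ be homogeneous of degree $d$. Kellogg's inequality $\|\partial_\xi p\|\leq d\|p\|$ \cite{Kel28} and the mean value theorem give $\|T_\xi p\|\leq(1+2\gamma)d\|p\|$. Since $V_k^{-1}p(\xi)=T_\xi^dp/d!$ and $V_{k'}$ does not increase the norm, we get $\|V_{k',k}p\|\leq(1+2\gamma)^d\|p\|$. Taking $p=|y|^{2j}$ shows that $\mu_x$ has compact support. We may therefore integrate the series for $E_k$ termwise, which gives the formula.

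Suppose that a point of the support lies outside the convex hull. Choose $\zeta$ with $\langle y,\zeta\rangle\geq\max_w\langle wx,\zeta\rangle+1$ for all $y$ near that point. By \eqref{eq:lower}, the integral for $E_{k'}(x,t\zeta)$ violates \eqref{eq:upper} for large $t$.
\end{proof}

\begin{prop}\label{prop:ineq}
Suppose that $V_{k',k}$ is positive. Then $k'\geq k$. Moreover, for all $x,z\in\mathcal C$ and every product $w$ of two distinct reflections,
\begin{equation}\label{eq:ineq}
\frac1{D_w}\sum_{s_\alpha s_\beta=w}\frac{k'_\alpha k'_\beta-k_\alpha k_\beta}{D_\beta}\ \geq\ \sum_{s_\alpha s_\beta=w}\frac{k_\alpha(k'_\beta-k_\beta)}{D_\alpha D_\beta},
\end{equation}
where all $D$ are evaluated at $x$.
\end{prop}
\begin{proof}
Let $U\subset\mathcal C$ be a closed ball centered at $x$. For $v\in W$ define a positive measure on $U$ by
\[
d\pi_{v,t}(y)=\frac{E_k(y,tz)}{E_{k'}(x,tz)}\,d\mu_x(vy),
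\]
and let $m_v(t)$ be its mass. On the convex hull of $Wx$, the function $\langle\cdot,z\rangle$ attains its maximum only at $x$. By \eqref{eq:upper} for $k$ and \eqref{eq:lower} for $k'$, the quotient $E_k(uy,tz)/E_{k'}(x,tz)$ is therefore exponentially small in $t$, for every $u\in W$ and uniformly for $y$ in the hull outside any neighborhood of $Wx$.

This has two consequences. First, for continuous $\varphi$ on $U$,
\begin{equation}\label{eq:conc}
\int_U\varphi\,d\pi_{v,t}=\big(\varphi(x)+o(1)\big)m_v(t)+O(t^{-3}).
\end{equation}
Second, Lemma \ref{lem:measure} with $\zeta=tu^{-1}z$ gives, for every $u\in W$,
\begin{equation}\label{eq:system}
r^{k'}_u(t,x)=\sum_{v\in W}\int_Ur^k_{uv}(t,y)\,d\pi_{v,t}(y)+O(t^{-3}).
\end{equation}
All terms of this sum are nonnegative, and the term $v=u^{-1}$ is $m_{u^{-1}}$. By Lemma \ref{lem:asym} we get $m_1=O(1)$, $m_v=O(t^{-1})$ for reflections $v$, and $m_v=O(t^{-2})$ for all other $v$. The case $u=1$ of \eqref{eq:system} then gives $m_1=1+O(t^{-2})$.

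For $u=s_\beta$ only $v=1$ and $v=s_\beta$ contribute to the order $t^{-1}$. Using \eqref{eq:conc} we find
\[
\lim_{t\to\infty}t\,m_{s_\beta}(t)=\frac{k'_\beta-k_\beta}{D_\beta(x)} .
\]
In particular $k'\geq k$.

Finally take $u=w$. Keep only the terms $v=1$ and $v=s_\beta$ with $ws_\beta=s_\alpha$ a reflection; this can only decrease the sum. Multiply by $t^2$ and let $t\to\infty$. By Lemma \ref{lem:asym} and \eqref{eq:conc} we obtain
\[
\frac1{D_w}\sum_{s_\alpha s_\beta=w}\frac{k'_\alpha k'_\beta}{D_\beta}\geq\frac1{D_w}\sum_{s_\alpha s_\beta=w}\frac{k_\alpha k_\beta}{D_\beta}+\sum_{s_\alpha s_\beta=w}\frac{k_\alpha}{D_\alpha}\cdot\frac{k'_\beta-k_\beta}{D_\beta}.\qedhere
\]
\end{proof}

\subsection{A reduction to rank two}
\begin{lem}\label{lem:ranktwo}
Suppose that $V_{k',k}$ is positive. If $\alpha_i,\alpha_j$ are distinct simple roots that are not orthogonal, then $k_{\alpha_i}(k'_{\alpha_j}-k_{\alpha_j})=0$.
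\end{lem}
\begin{proof}
Let $0<\epsilon<1$. Choose $x,z\in\mathcal C$ with $\langle\alpha_i,x\rangle=\langle\alpha_j,z\rangle=\epsilon$, and with all other pairings of $x$ and $z$ with simple roots equal to $1$. Take $w=s_{\alpha_i}s_{\alpha_j}$ and set $c=-\langle\alpha_i,\alpha_j\rangle>0$. Then $x-wx=(\epsilon+c)\alpha_i+\alpha_j$, so $D_w\geq c$.

For a positive root $\beta\neq\alpha_i$ the number $\langle\beta,x\rangle$ stays bounded away from zero as $\epsilon\to0$. The same holds for $\langle\beta,z\rangle$ if $\beta\neq\alpha_j$. Also $D_{\alpha_i}=D_{\alpha_j}=\epsilon$. Hence the left-hand side of \eqref{eq:ineq} is $O(\epsilon^{-1})$.

All terms on the right-hand side are nonnegative, and one of them is $k_{\alpha_i}(k'_{\alpha_j}-k_{\alpha_j})\epsilon^{-2}$. Letting $\epsilon\to0$ proves the claim.
\end{proof}

The set $\mathcal R'=\{\alpha\in\mathcal R:k'_\alpha>0\}$ is $W$-stable, so it is a root system, possibly empty.

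\begin{thm}\label{thm:main2}
Let $k,k'\geq0$. The operator $V_{k',k}$ is positive if and only if $k'\geq k$ and, on each irreducible component of $\mathcal R'$ of rank at least two, either $k=0$ or $k=k'$.
\end{thm}
\begin{proof}
Suppose that $V_{k',k}$ is positive. By Proposition \ref{prop:ineq} we have $k'\geq k$, so both functions vanish outside $\mathcal R'$. Replacing $\mathcal R$ by $\mathcal R'$ changes neither the Dunkl operators nor $V_{k',k}$. We may thus assume $k'>0$.

Consider a component of rank at least two on which $k\neq0$. Every root is conjugate to a simple root, so $k_{\alpha_i}>0$ for some simple root $\alpha_i$ of this component. By Lemma \ref{lem:ranktwo}, each neighbor $\alpha_j$ of $\alpha_i$ in the Coxeter graph has $k_{\alpha_j}=k'_{\alpha_j}>0$. Repeat the argument with $\alpha_j$ in place of $\alpha_i$. The graph is connected and has at least two vertices, so we reach every vertex, including $\alpha_i$. Hence $k=k'$ on the component.

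Conversely, assume the condition. By its uniqueness, $V_k$ is the tensor product of the intertwining operators of the components of $\mathcal R'$ and of the identity on their orthogonal complement. The same holds for $V_{k'}$. On a component of rank at least two, the factor of $V_{k',k}$ is the identity or $V_{k'}$. On a component of rank one it is the identity or, for $k'>k$, the operator
\[
p(x)\mapsto\mathrm{const}\int_{-1}^1p(tx)\,|t|^{2k}(1+t)(1-t^2)^{k'-k-1}\,dt,
\]
cf.\ \cite{Xu15}. Each factor is given by probability measures, so $V_{k',k}$ is positive.
\end{proof}

\begin{ex}
In type $\mathsf{B_n}$ with $n\geq2$ and $\theta>0$, the operator $V_{(k_1+h,\theta),(k_1,\theta)}$ is positive only for $h=0$. In type $\mathsf{A_n}$ with $n\geq2$, the operator $V_{k',k}$ is not positive for any $0<k<k'$.
\end{ex}

\section{Some applications}\label{sec:apl}
We return to the notation of Sections \ref{sec:jack}--\ref{sec:main}.

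\subsection{Multiplication by the fundamental function}
The sufficiency in the next statement is predicted by Stanley's conjecture on products of Jack polynomials \cite[Conj.\ 8.3]{Sta89}. For $h\in\theta\Z_{\geq0}$ it follows from the Pieri rule.

\begin{cor}
The series $P_\mu(x)\prod_{i=1}^n(1-x_i)^{-h}$ has nonnegative coefficients in the Jack basis for every $\mu$ if and only if $h\in\Wal$.
\end{cor}
\begin{proof}
Let $Y=\exp(e_1)$, and let $\Delta$ be the diagonal matrix with the positive entries $Y(\lambda,\emptyset)$. Integrating the vector field $L_0$ gives $\exp(L_u)=F_u\exp(L_0)$. By \eqref{eq:L} this reads
\begin{equation}\label{eq:flow}
N_uYN_u^{-1}=F_u\exp(L_0).
\end{equation}
Let $h\in\Wal$, fix $a>\tau$, and let $b\to\infty$. By \eqref{eq:chain}, both $s^{-|\nu|}\I_s(\lambda,\nu)$ and $s^{-|\nu|}\I_{s+h}(\lambda,\nu)$ tend to $(\Delta^{-1}Y)(\lambda,\nu)$. By \eqref{eq:Cmat} and \eqref{eq:flow}, the matrix $C$ therefore tends to
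\[
\Delta^{-1}YN_{a+h}^{-1}N_aY^{-1}\Delta=\Delta^{-1}N_{a+h}^{-1}F_hN_a\Delta .
\]
So $F_h$ has nonnegative entries by Theorem \ref{thm:main}.

Conversely, \eqref{eq:flow} gives $F_h(\lambda,\emptyset)=[h]_\lambda Y(\lambda,\emptyset)$. The inequalities $[h]_{(1^j)}\geq0$ for $j\leq n$ force $h\in\Wal$.
\end{proof}

\subsection{Bateman's integral}
\begin{cor}
Let $a>\tau$, $h\in\Wal$ and $b-h>\tau$. With the measures $m_x$ of Theorem \ref{thm:main},
\[
R^{a+h,b-h}_\lambda(x^2)=\int R^{a,b}_\lambda(\xi^2)\,dm_x(\xi)\qquad\text{for all }\lambda.
\]
\end{cor}
\begin{proof}
Both families have $s=a+b$. Integrate \eqref{eq:binom} using \eqref{eq:moments}.
\end{proof}

\subsection{Products of $\beta$-ensembles}
Write $\widehat P_\nu=P_\nu/P_\nu(1,\dots,1)$. Gorin and Marcus define the product of $x\in[0,\infty)^n$ and a random vector $\eta$, at $\beta=2\theta$, as the linear functional $\widehat P_\nu\mapsto\widehat P_\nu(x)\,\mathbb E\widehat P_\nu(\eta)$ \cite{GM20}. It is conjectured to be given by a probability measure.

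\begin{cor}
This holds for all $\theta>0$ if $\eta$ is a Jacobi ensemble with arbitrary real parameters $a,h>\tau$, that is, if its density on $[0,1]^n$ is proportional to
\[
\prod_i\eta_i^{a-\tau-1}(1-\eta_i)^{h-\tau-1}\prod_{i<j}|\eta_i-\eta_j|^{2\theta}.
\]
\end{cor}
\begin{proof}
Kadell's integral \cite{Kad97} states that $\mathbb E\widehat P_\nu(\eta)=[a]_\nu/[a+h]_\nu$. By \eqref{eq:moments}, the image of $m_{\sqrt x}$ under $\xi\mapsto\xi^2$ represents the functional.
\end{proof}

\end{document}
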